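\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\begin{document}

\centerline{\LARGE Perturbations of evolving spin networks}
\centerline{\LARGE as a solvable worldsheet theory}
\vskip .6cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .6cm
\centerline{ABSTRACT}
\vskip .2cm

Smolin showed that adding a Wilson loop to a causal history of spin
networks induces a spin system on a timelike surface. We determine this
system at large labels, for any compact semisimple gauge group and any
amplitude of semiclassical form. It has only nearest neighbor couplings,
and these do not depend on the amplitude. For $SU(2)$ it is the Ising model
with $\tanh J=\cos\theta$, where $\theta$ is a dihedral angle of a
tetrahedron, in an imaginary magnetic field that vanishes on stationary
histories. Its action grows with the number of four-simplices crossed, but
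it is not the Nambu action. We then construct a family of flat Lorentzian
causal histories on which the induced theory can be solved exactly. It is
massive at both ends of the family, and at an intermediate point it is
conformal, with $c=1/2$.

\section{Introduction}

Background independent quantum gravity describes geometry by labeled graphs
and their histories, while perturbative string theory starts from a
conformal field theory on a surface. Smolin proposed a way to pass from the
first to the second \cite{smolin}. Working with the causal histories of
Markopoulou \cite{fotini}, he showed that the change of labels made by a
Wilson loop sweeps out a timelike surface $S$, and that its amplitude is the
partition function of a spin system on $S$. He argued heuristically that the
action of this system in flat spacetime is the Nambu action, and that it
must have a conformal sector if the theory contains gravitons. The system
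itself was left unanalyzed. Its couplings involve all the labels of a
four-simplex at once, through amplitudes that were not known.

The proposal was extended in \cite{mtheory} and reviewed in \cite{oriti},
and another heuristic route to the Nambu action is given in \cite{vaid}. As
far as we know, the induced system has not been solved, or shown to be
critical, in any example.

Several ingredients have since become available. Tetrahedra can be described
by coherent intertwiners \cite{ls}. There are Lorentzian amplitudes whose
large spin behavior is known \cite{eprl,barrett,hz,hessian}, including a
causal one with a single saddle point \cite{bcg}. The action of a Wilson
loop on one spin network has been expressed through spinors \cite{lt} and
interpreted geometrically at large spin \cite{cl}. Our equation
(\ref{node}) is a version of that idea with an error estimate. The Ising
model is also known to be related to evaluations of planar spin networks
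\cite{dh,bcl}, which has led to a geometric formula for its complex zeros
\cite{bl,lis}. Those works concern a single planar network or the boundary
of a three dimensional geometry, and their couplings differ from ours.

We will establish the following.

\begin{enumerate}
\item Let the gauge group be compact and semisimple, and let the loop carry
a representation $R$ whose weights have multiplicity one. On any
semiclassical history the induced theory tends to a nearest neighbor model
with $\dim R$ states per site. The amplitudes enter only through one phase
at each site. For $SU(2)$ and spin $1/2$ this is the Ising model
(\ref{ising}).

\item For $SU(2)$, on a stationary history, the limiting bulk action is
imaginary, up to a multiple of $\pi$, and lies between two explicit
multiples of the number of four-simplices crossed. On a periodic flat
history the action is not proportional to the spacetime area, even for
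arbitrarily large surfaces at fixed large spin.

\item There is an explicit family of flat causal histories, with all
tetrahedra spacelike, on which the induced theory is a free fermion whose
mass we compute. The mass vanishes for a member of the family, where
$c=1/2$. After a small local correction to the amplitudes this holds
exactly at finite spin.
\end{enumerate}

We do not sum over the position of $S$, and we do not claim to have obtained
a complete string theory. We use ordinary groups, which correspond to
vanishing cosmological constant. The formula of \cite{smolin} for the
perturbed amplitude also contains an ambiguity, and our results refer to the
precise form (\ref{Z}) that we give it.

Sections 2 and 3 fix the framework and the meaning of ``semiclassical''. The
three results are derived in sections 4, 5 and 6.

\section{Summary of coherent spatial geometry}

A state is a labeled triangulation of a three manifold. Each triangle $f$
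has a direction of crossing and carries an irreducible representation
$V_{\Lambda_f}$ of the gauge group $G$, with unit highest weight vector
$|\Lambda_f\rangle$. Reversing the direction replaces the representation by
its dual. Each tetrahedron $\tau$ carries an intertwiner $\mu_\tau$.

Choose a frame $u_{\tau f}\in G$ for each face of $\tau$. Any four vectors
$y_f\in V_{\Lambda_f}$ then define an intertwiner
\begin{equation}
\mu_\tau=\int_G dg\ \bigotimes_{f\subset\tau} g\,u_{\tau f}\,y_f ,
\label{mu}
\end{equation}
where a factor is replaced by its adjoint if $f$ is directed into $\tau$. It
is called {\it coherent} when every $y_f=|\Lambda_f\rangle$ \cite{ls}.

Our backgrounds have coherent intertwiners with fixed frames, and
\begin{equation}
\Lambda_f=\lambda a_f+O(1),\qquad \lambda\to\infty ,
\label{scale}
\end{equation}
with the $a_f$ in a compact subset of the open Weyl chamber. A labeling of
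the form (\ref{mu}) is {\it near} the background if it has the same frames,
its highest weights differ from $\Lambda_f$ by $O(1)$, and each $y_f$ is a
unit vector of weight $\Lambda_f+O(1)$.

For $SU(2)$ we write $j_f$ for $\Lambda_f$. The $a_f$ are then the areas of
the faces of a nondegenerate Euclidean tetrahedron, and $u_{\tau f}$ rotates
the $z$ axis into the normal of $f$ that points along the direction of
crossing.

\section{Summary of causal evolution and semiclassical amplitudes}

A history is a sequence of Pachner moves \cite{fotini}. Each move is a
four-simplex $v$, whose past tetrahedra are replaced by its future ones. A
slice is any triangulation reached by making moves in an order compatible
with the causal order. The amplitude of the history is $\prod_v\A_v$, where
$\A_v$ is linear in the past intertwiners and antilinear in the future ones.
Powers of $\dim V_{\Lambda_f}$ are included in the $\A_v$.

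We call a history {\it semiclassical} if $\A_v\neq0$ on the background and
the following hold, with constants independent of $v$.

\begin{enumerate}
\item On labelings near the background, $\A_v$ is at most a constant times
its background value in modulus.
\item There are real $\phi_{vf}$ such that, for bounded shifts $w_f$ allowed
by the center of $G$, and with the intertwiners kept coherent,
\begin{equation}
\frac{\A_v[\Lambda+w]}{\A_v[\Lambda]}
=\exp\Big(i\sum_{f\subset v}w_f\cdot\phi_{vf}\Big)+O(\lambda^{-1/2}).
\label{wkb}
\end{equation}
\end{enumerate}

These say that the background is classically allowed and that the amplitude
has WKB form. We put
\begin{equation}
\Phi_f=\sum_{v\supset f}\phi_{vf}.
\end{equation}
For $SU(2)$, raising one $j_f$ by one unit multiplies the amplitude of the
history by $e^{i\Phi_f}$ in the limit. So we call the history {\it
stationary} if $\Phi_f\in2\pi\mathbb Z$ for every interior triangle.

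Both conditions hold for the contribution of a nondegenerate saddle point.
To see this for $SU(2)$, suppose that on coherent intertwiners
\begin{equation}
\A_v=P(j)\int d^dx\ \chi(x)\exp\sum_f j_f\,s_f(x,u),
\qquad {\rm Re}\,s_f\le0 .
\label{saddle}
\end{equation}
Here $P$ is a product of powers of the $2j_f+1$, and $s_f$ and $\chi$ are
smooth. The function $\chi$ is supported near a point $x_0$, with
$\chi(x_0)\ne0$, at which $\sum a_fs_f$ has zero real part, zero gradient
and invertible Hessian. We use two forms of the stationary phase theorem
\cite[Theorems 7.7.5 and 7.7.12]{hormander}. At the background frames the
integral is a nonzero constant times $\lambda^{-d/2}$ times the integrand at
$x_0$, with relative error $O(1/\lambda)$. For nearby frames it is uniformly
$O(\lambda^{-d/2})$.

Absorbing the bounded shifts into $\chi$, the first form gives (\ref{wkb})
with $\phi_{vf}={\rm Im}\,s_f(x_0)$. The second gives condition 1, because
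\begin{equation}
|j,j-p\rangle=
\left[\frac{(2j)^p\,(1+\frac1{2j})^{2j}}{\binom{2j}{p}}\right]^{1/2}
\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{-ip\alpha}\,\xi_\alpha^{\otimes2j},
\label{cauchy}
\end{equation}
where $\xi_\alpha$ is the unit spinor along $(1,e^{i\alpha}/\sqrt{2j})$, and
the bracket tends to $e\,p!$.

Each saddle of the Lorentzian EPRL amplitude at a nondegenerate four-simplex
with spacelike tetrahedra has the form (\ref{saddle})
\cite{barrett,hessian}. The causal amplitude of \cite{bcg} retains just one
of them. For these amplitudes we rely on the published asymptotics, and add
nothing about the noncompact part of the integration. On a time oriented
Regge geometry with uniformly oriented saddles, $\Phi_f$ is the Immirzi
parameter times the deficit angle, up to sign and modulo $2\pi$ \cite{hz}.
Flat histories are therefore stationary.

A simpler example, with compact integration, is the product over the five
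tetrahedra of the inner products with the coherent intertwiners built on the
background frames. It is an integral over $SO(3)^5$ with one nondegenerate
saddle, at the identity \cite{ls}, and it has $\phi_{vf}=0$.

\section{Perturbations of histories in terms of a nearest neighbor model}

Let $R$ be a representation whose weights $w$ have multiplicity one, with
unit weight vectors $|w\rangle$. For large $\lambda$ we have
$V_\Lambda\otimes R=\bigoplus_wV_{\Lambda+w}$. Let $\pi_w$ be the
equivariant projection onto $V_{\Lambda+w}$, with $\pi_w\pi_w^\dagger=1$.

We begin with a state, and a simple loop $\gamma$ of tetrahedra and
triangles in it, with the triangles directed along $\gamma$. If $\gamma$
enters $\tau$ through $f$ and leaves through $f'$, regard $\mu_\tau$ as a
map from $V_{\Lambda_f}$ to $V_{\Lambda_{f'}}$ with two spectator legs. The
holonomy $h$ across $f$ obeys
$D^\Lambda(h)\otimes R(h)=\sum_w\pi_w^\dagger D^{\Lambda+w}(h)\pi_w$. Hence
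the product of the spin network with the Wilson loop is a sum, over one
weight $w_f$ for each triangle of $\gamma$, of the spin networks with labels
\begin{equation}
\Lambda_f+w_f,\qquad
\mu^w_\tau=\pi_{w_{f'}}\,(\mu_\tau\otimes1_R)\,\pi_{w_f}^\dagger .
\label{pert}
\end{equation}
For $SU(2)$, expanding $\mu_\tau^w$ in a recoupling basis produces the second
spin field $\rho$ of \cite{smolin} and its recoupling coefficients.

A perturbation of a history is carried by a cylinder $S$. It meets each
slice in one loop, and it meets the boundary of each four-simplex that it
crosses in a past arc and a future arc. We view its triangles as sites, its
tetrahedra as bonds and its $N_4$ four-simplices as plaquettes. The two
boundary loops are taken to be disjoint, and the $w_f$ on them are held
fixed. The amplitude of the perturbation is
\begin{equation}
Z[S]=e^{i\Delta W}=\sum_{w}\ \prod_{v\in S}
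\frac{\A_v[\Lambda+w,\mu^w]}{\A_v[\Lambda,\mu]} .
\label{Z}
\end{equation}

In \cite{smolin} the recoupling coefficients are multiplied along the loops
of a foliation, which leaves open how often each tetrahedron is counted.
Counting it once would make the result depend on the phases of the basis
intertwiners, since these change the coefficients but cancel in
$\prod\A_v$. In (\ref{Z}) an interior tetrahedron is counted once in each of
the two four-simplices that it bounds, with a complex conjugation in one of
them. The result depends on neither a basis nor a foliation.

To evaluate (\ref{Z}) we first show that, with suitable phases for the
$\pi_w$,
\begin{equation}
\pi_w\big(|\Lambda\rangle\otimes|z\rangle\big)
=\delta_{wz}\,|\Lambda+w\rangle+\lambda^{-1/2}\,y_{wz},
\label{cg}
\end{equation}
where $y_{wz}$ has weight $\Lambda+z$ and bounded norm. Write the quadratic
Casimir as $(H,H+2\varrho)+Q$, where $\varrho$ is the Weyl vector and
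$Q=2\sum_{\alpha>0}E_\alpha^\dagger E_\alpha\ge0$. The raising operators
annihilate $|\Lambda\rangle$. So the expectation value of $Q$ in
$|\Lambda\rangle\otimes|z\rangle$ is $\langle z|Q|z\rangle$, which is
independent of $\lambda$. On the component of this vector in
$V_{\Lambda+w}$, the operator $Q$ has the eigenvalue
\[
(\Lambda+w,\Lambda+w+2\varrho)-(\Lambda+z,\Lambda+z+2\varrho)
=2\lambda\,(a,w-z)+O(1).
\]
A component with $w\ne z$ vanishes unless $w-z$ is a sum of positive roots,
and then $(a,w-z)>0$. Its squared norm is therefore $O(1/\lambda)$. The
component with $w=z$ is a multiple of the highest weight vector, and has the
remaining squared norm $1-O(1/\lambda)$. This proves (\ref{cg}).

Now define
\begin{equation}
C_\tau(z,z')=\langle z'|R(u_{\tau f'}^{-1}u_{\tau f})|z\rangle .
\end{equation}
Substitute (\ref{mu}) into (\ref{pert}), and under the integral use the
identity
\[
1_R=\sum_{z,z'}C_\tau(z,z')\ g u_{\tau f'}|z'\rangle\langle z|
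(g u_{\tau f})^{-1}.
\]
The $\pi_w$ commute with the group action, so (\ref{cg}) applies on the legs
$f$ and $f'$. We obtain
\begin{equation}
\mu^w_\tau=C_\tau(w_f,w_{f'})\ \mu_\tau[\Lambda+w]
+\lambda^{-1/2}\,\tilde\mu_\tau .
\label{node}
\end{equation}
Here $\mu_\tau[\Lambda+w]$ is coherent, and $\tilde\mu_\tau$ is a combination
of a bounded number of intertwiners near the background, with bounded
coefficients.

Insert (\ref{node}) into $\A_v$ and expand. Condition 1 bounds every term
that contains a $\tilde\mu_\tau$, and condition 2 evaluates the remaining
one. Thus
\begin{equation}
\frac{\A_v[\Lambda+w,\mu^w]}{\A_v[\Lambda,\mu]}
=\prod_{\rm past}C_\tau\prod_{\rm future}\overline{C_\tau}\
\prod_f e^{iw_f\cdot\phi_{vf}}+O(\lambda^{-1/2}),
\label{vertex}
\end{equation}
where the products run over the tetrahedra and triangles of $v$ that lie on
$S$. Each interior tetrahedron is a future one for one four-simplex and a
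past one for another. Multiplying over $v$, we find for fixed $S$
\begin{equation}
Z[S]=B\sum_w\ \prod_\tau
\big|\langle w_{f'}|R(u_{\tau f'}^{-1}u_{\tau f})|w_f\rangle\big|^2\
\prod_fe^{iw_f\cdot\Phi_f}+O(\lambda^{-1/2}).
\label{main}
\end{equation}
From here on the products are over interior bonds and sites. The factor $B$
collects the boundary ones. It is independent of the summed variables, and
$|B|\le1$.

Equation (\ref{main}) is our central result. {\it On any semiclassical
history, the induced theory tends to a nearest neighbor model. Each coupling
is fixed by the frames of one tetrahedron, and the dynamics enters only
through the fields $\Phi_f$.} If the amplitude has several saddles,
(\ref{cauchy}) lets us treat each separately. We then get a combination of
models (\ref{main}) with equal couplings and different fields.

For $SU(2)$, the angle between the inward normal of $f$ and the outward
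normal of $f'$ is the interior dihedral angle $\theta_\tau$ between these
faces. A loop of spin $s$ therefore has the bond weights
$|d^s_{mm'}(\theta_\tau)|^2$. From now on we take $s=1/2$ and
$w_f=\delta_f/2$, with $\delta_f=\pm1$. The weight is $\cos^2(\theta_\tau/2)$
for equal spins and $\sin^2(\theta_\tau/2)$ for opposite ones.

Suppose that $|\cos\theta_\tau|\le t_*<1$ throughout. The $C_\tau$ are then
bounded away from zero, so the error in (\ref{vertex}) is a relative error.
For surfaces of every size we therefore have
\begin{equation}
Z[S]=B\sum_\delta\ \prod_\tau\frac{1+\delta_f\delta_{f'}\cos\theta_\tau}{2}\
\prod_fe^{i\delta_f\Phi_f/2}\ \prod_v(1+r_v),
\label{ising}
\end{equation}
where $r_v$ depends only on the spins of the plaquette $v$, and
$|r_v|\le K\lambda^{-1/2}$ with $K$ independent of $S$. This is the Ising
model with $\tanh J_\tau=\cos\theta_\tau$ in the magnetic field $i\Phi_f/2$.

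\section{The classical limit and the Nambu action}

Let $Z_0$ be the sum in (\ref{ising}) with $\Phi_f=r_v=0$. To estimate it,
choose a forest of interior bonds that joins each interior site to the
boundary by a unique path. It has one bond for each interior site. The Euler
characteristic of a cylinder is zero, and the boundary has as many bonds as
sites. So exactly $N_4$ interior bonds lie outside the forest, and each has a
weight between $(1-t_*)/2$ and $(1+t_*)/2$. The product of the forest
weights sums to $1$, as one sees by summing over the leaves first. Hence
\begin{equation}
\Big(\frac{1-t_*}{2}\Big)^{N_4}\le Z_0\le\Big(\frac{1+t_*}{2}\Big)^{N_4}.
\label{bounds}
\end{equation}

On a stationary history each $e^{i\delta_f\Phi_f/2}$ is a sign independent
of $\delta_f$. All the weights in $Z_0$ are positive, so
\begin{equation}
Z[S]=\pm B\,Z_0\,\big(1+O(N_4\lambda^{-1/2})\big),\qquad N_4\le\lambda^{1/2}.
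\label{window}
\end{equation}
Apart from the boundary term and a multiple of $\pi$, the limiting action is
therefore
\begin{equation}
\Delta W=i\,\sigma N_4,\qquad
\ln\frac2{1+t_*}\le\sigma\le\ln\frac2{1-t_*}.
\end{equation}
This confirms the growth with $N_4$ anticipated in \cite{smolin}. But the
coefficient, from which the string tension was to be read, is imaginary. A
real part arises at this order only away from stationarity. For small fields
it is $\frac12\sum_f\Phi_f\langle\delta_f\rangle$, which for the EPRL
amplitude is curvature weighted by magnetization.

One might still hope that $\Delta W$ is a complex multiple of the area, at
least for surfaces too large for (\ref{window}). This too can be excluded.
Taking absolute values in (\ref{ising}) and using (\ref{bounds}) gives
\begin{equation}
{\rm Im}\,\Delta W\ \ge\ N_4\,\ln\frac{2}{(1+t_*)(1+K\lambda^{-1/2})}
\label{damp}
\end{equation}
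for every surface and any fields. The logarithm is positive once $\lambda$
is large.

Consider a history that triangulates flat $\mathbb R\times T^3$, with
spacelike tetrahedra and finitely many four-simplices up to translation. Let
a straight string of length $\ell$, wound around the torus, move
transversely with speed $\beta<1$ for a long time $T$. In general position
its worldsheet cuts each slice in one loop and each four-simplex in a convex
polygon with spacelike sides, so it defines a surface $S$. Its spacetime
area is $\ell T\sqrt{1-\beta^2}$. Its Euclidean coordinate area is at least
$\ell T$, and each polygon covers a bounded part of that, so
$N_4\ge{\rm const}\cdot\ell T$. By (\ref{damp}),
\begin{equation}
\liminf_{T\to\infty}\frac{|\Delta W|}{\rm Area}\ \ge\
\frac{\rm const}{\sqrt{1-\beta^2}} ,
\end{equation}
with a positive constant independent of $\ell$ and $\beta$. The right side
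is unbounded as $\beta\to1$. {\it On such a history $\Delta W$ is not the
Nambu action for any value of the tension.}

The argument of \cite{smolin} assumed a Poincar\'e invariant distribution of
four-simplices. That assumption is known to conflict with local finiteness
\cite{bhs,sabine}. We now see that on periodic histories the invariance is
not restored at large scales either.

\section{Critical behavior and conformal field theory}

The remaining question is whether the couplings of a flat causal history can
be critical. We will build a family of such histories, compute their
couplings, and diagonalize the transfer matrix.

\subsection*{The histories}

Cut $\mathbb R^4$ along the hyperplanes $x_a\in\mathbb Z$ and
$x_a-x_b\in\mathbb Z$, which gives the Freudenthal triangulation. The
vertices of a four-simplex form a closed path that takes the steps
$e_1,\dots,e_4$ and $e_5=-(1,1,1,1)$ in some cyclic order. Crossing a
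tetrahedron exchanges two consecutive steps. We call the tetrahedron a {\it
wall} if both steps are among $e_1,e_2,e_3$.

Use Minkowski coordinates $(T,X,Y)$, with $Y$ complex. Put
$\zeta=e^{2\pi i/3}$, $n=x_1+x_2+x_3$ and $l=x_4$, and place the vertex
$x\in\mathbb Z^4$ at
\begin{equation}
\begin{split}
T&=\epsilon\,l,\qquad X=\sqrt{3\kappa}\,\big(n-\tfrac32l\big),\\
Y&=1+(\zeta-1)(x_1+\zeta x_2+\zeta^2x_3)+(-1)^l\,\eta\,\zeta^n .
\end{split}
\label{embed}
\end{equation}
We let $\kappa$ range over $[1,5/4]$, and choose first $\eta>0$ and then
$\epsilon>0$ small, uniformly in $\kappa$. At $\eta=0$ the map is affine and
invertible, so for small $\eta$ we still have a triangulation of Minkowski
spacetime. We identify $x_1,x_2,x_3$ modulo $N$, a multiple of $6$, so that
space is a flat torus.

To show that all tetrahedra are spacelike for small $\epsilon$, it is enough
to show that their projections to space have nonzero volume. At $\eta=0$ the
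time axis is $e_4-e_5=(1,1,1,2)$. A tetrahedron that is not a wall lies in a
level set of $x_4$, $x_a$ or $x_4-x_a$, with $a\le3$. All of these increase
along the time axis, so its projection is nondegenerate.

At $\eta=0$ a wall projects to a plane parallel to the $X$ axis, whose normal
is a power of $\zeta$. The wall has edges $e_4$ and $-e_5$, and along each of
them $n$ is constant modulo $3$. For $\eta\ne0$ their spatial projections
add up to $\pm2\eta(\zeta^n+\zeta^{n'})$ in the $Y$ plane. The normal
component of $\zeta^n+\zeta^{n'}$ is a sum of two numbers from $\{1,-1/2\}$,
which is never zero. The projected volume is thus a nonzero multiple of
$\eta$, up to $O(\eta^2)$.

Next, there are no closed causal loops. The integer
\[
\lfloor x_4\rfloor+\sum_{a\le3}\big(\lfloor x_a\rfloor
+\lfloor x_4-x_a\rfloor\big)
\]
is well defined on the four-simplices of the quotient. It is unchanged
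across a wall, and rises by one when any other tetrahedron is crossed toward
the future. A closed causal loop could therefore cross only walls. Walls
connect the four-simplices in pairs, or in rings of six around a triangle.
In the Lorentzian plane orthogonal to that triangle the six walls are
spacelike rays that bound convex sectors. So there are rays on both sides of
the light cone, and a circuit of the ring crosses them in opposite time
directions.

The four-simplices can thus be added in a causal order, each replacing its
past tetrahedra by its future ones. We have a history in the sense of
section 3. We label it by its areas and normals, and take any amplitude for
which it is semiclassical and stationary.

\subsection*{The couplings}

Let $S$ be the cylinder $Y=0$, which is a wound string at rest. It runs
along the tube $x_1\ge x_2\ge x_3\ge x_1-1$. At $l=0$ the vertices $p_n$ of
the tube form the path from the origin with steps $e_1,e_2,e_3,e_1,\dots$.
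At $l=1$ they are $p_n'=p_n+e_4$. Their $Y$ coordinates are positive
multiples of $\zeta^n$. So $S$ crosses exactly those simplices of the tube
whose vertices include all three residues of $n$ modulo $3$.

Let $f_n^r$, for $r=0,\dots,3$, be the triangle $(p_{n-1},p_n,p_{n+1})$ with
its last $r$ vertices primed. These are the sites in the slab $0\le l\le1$,
and they form four rows of length $L=3N$. The bonds are
\[
f^0_nf^0_{n+1},\qquad
f^{r-1}_nf^r_n\ \mbox{ and }\ f^{r-1}_nf^r_{n+1}\ \ (r=1,2,3),\qquad
f^3_nf^3_{n+1}.
\]

The tube has a screw symmetry $n\to n+1$. It is also invariant under the
half turn $(X,Y)\to(-X,\bar Y)$, which sends $f^r_n$ to $f^r_{r-n}$ and
exchanges the two kinds of bond between adjacent rows. Hence $\cos\theta$
takes one value $t_0$ along row $0$, one value $t_r$ on the zigzag between
rows $r-1$ and $r$, and one value $t_4$ along row $3$. The exchange
$e_4\leftrightarrow e_5$ acts as a reflection in time, so each slab is the
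mirror image of the one before.

In the limit $\eta,\epsilon\to0$, each $f_n^r$ is the graph of a linear
function $X(Y)$ over the triangle $(1,\zeta,\zeta^2)$. If its heights there
are $X_k$, its gradient is $q=\frac23\sum X_k\zeta^k$. For $r=0,1,2,3$ this
gives
\[
q=\sqrt\kappa\,\zeta^n\times\big(2i,\ e^{i\pi/6},\ e^{5i\pi/6},\ 2i\big).
\]
The normals directed along the string are $(1,-q)/\sqrt{1+|q|^2}$. Their
scalar products are
\begin{equation}
t_0=t_4=\frac{1-2\kappa}{1+4\kappa},\qquad
t_1=t_3=\sqrt{\frac{1+\kappa}{1+4\kappa}},\qquad
t_2=\frac{2-\kappa}{2+2\kappa}.
\label{t}
\end{equation}
The actual couplings are continuous in $\kappa$, and tend to (\ref{t})
uniformly as $\eta,\epsilon\to0$.

\subsection*{The spectrum}

We have a layered Ising model with couplings of both signs, which can be
treated by the usual free fermion method \cite{sml,mw,layered}. Up to a
constant, the transfer matrix for two slabs is $V^\dagger V$, where
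\[
V=H(t_4)^{1/2}D(t_3)D(t_2)D(t_1)H(t_0)^{1/2}.
\]
Here $H(t)$ and $D(t)$ are the products of $1+t\delta\delta'$ along a row and
along a zigzag. Identify the monomial $\delta_{n_1}\cdots\delta_{n_p}$ with
the state that has fermions at $n_1<\dots<n_p$. We use the standard fact
that, on functions even in $\delta$, such planar transfer matrices obey
Wick's theorem with antiperiodic fermions \cite{sml,mw}. They therefore
factor over the pairs of momenta $\pm k$, with
$k=\pi/L,3\pi/L,\dots,\pi-\pi/L$.

The matrix elements of $D(t)$ are correlations of a closed Ising chain of
$2L$ spins. The vacuum element is $1+t^{2L}=\prod_k\Delta_k$, where
$\Delta_k=1-2t^2\cos k+t^4$. The contraction at horizontal distance $d$ is
$t^{2|d|}$, antisymmetrized within a row and summed over images with
alternating signs. The amplitudes for creating a pair, and for passing from
one row to the next, are thus
\[
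\sum_{d\ge1}2t^{2d}\sin kd=\frac{2t^2\sin k}{\Delta_k},\qquad
\sum_{d\in\mathbb Z+1/2}t^{2|d|}e^{ikd}
=\frac{2t(1-t^2)\cos(k/2)}{\Delta_k}.
\]
Put $s_k=\sin(k/2)$ and $c_k=\cos(k/2)$. On the empty and the doubly
occupied state, Wick's theorem gives the block
\[
\begin{pmatrix}\Delta_k&4t^2s_kc_k\\4t^2s_kc_k&4t^2c_k^2\end{pmatrix}
=(1-t^2)^2\binom10\binom10^{\!T}+4t^2\binom{s_k}{c_k}\binom{s_k}{c_k}^{\!T}.
\]
On the two singly occupied states the operator is a scalar, whose square is
the determinant of the block.

Setting $t=1$ shows that $(s_k,c_k)$ is the state with no domain walls, so
the orthogonal state $(c_k,-s_k)$ has two. In this basis
\begin{equation}
D_k=\begin{pmatrix}4t^2&0\\0&0\end{pmatrix}
+(1-t^2)^2\begin{pmatrix}s_k^2&s_kc_k\\s_kc_k&c_k^2\end{pmatrix},\qquad
H_k^{1/2}=\begin{pmatrix}1+t&0\\0&1-t\end{pmatrix}.
\end{equation}
All the entries are nonnegative, whatever the sign of $t$. It follows that
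in the block $V_k$ the entries $V_{11}$ and $V_{22}$ are polynomials in
$\cos k$, while $V_{12}$ and $V_{21}$ are $\sin k$ times polynomials in
$\cos k$ that are strictly positive. The singular values of $V_k$ are given
by
\[
2\sigma_\pm=\sqrt{(V_{11}+V_{22})^2+(V_{12}-V_{21})^2}
\pm\sqrt{(V_{11}-V_{22})^2+(V_{12}+V_{21})^2}.
\]
The eigenvalues of $V^\dagger V$ on the modes $\pm k$ are $\sigma_+^2$,
$\sigma_+\sigma_-$ (twice) and $\sigma_-^2$. This is the spectrum of a free
fermion of energy $E(k)=\ln(\sigma_+/\sigma_-)$.

For $0<k<\pi$ we have $V_{12}+V_{21}>0$, and at $k=\pi$ we have
$V_{11}>0=V_{22}$. So $E$ can vanish only at $k=0$. There $V_k$ is diagonal,
and the mass is
\begin{equation}
E(0)=2\,|\ln m|,\qquad
m^2=\frac{(1+t_0)(1+t_4)}{(1-t_0)(1-t_4)}
\prod_{r=1}^3\frac{4t_r^2}{(1-t_r^2)^2}.
\label{mass}
\end{equation}
With the limiting couplings (\ref{t}),
\begin{equation}
m(\kappa)=\frac{16\,(1+\kappa)^3(1+4\kappa)(2-\kappa)}
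{81\,\kappa^4\,(4+\kappa)} .
\end{equation}
Thus $m(1)=128/81>1$ and $m(5/4)=3456/4375<1$. Both inequalities persist for
small $\eta$ and $\epsilon$. The theory is therefore massive at the two ends
of the family, and by continuity $m=1$ at some $\kappa_c$ between them. In
the limit, $\kappa_c\approx1.16$.

At $\kappa_c$ the difference $V_{11}-V_{22}$ is $O(k^2)$, while
$V_{12}+V_{21}$ has a simple zero. Hence $E(k)=\nu|k|+O(|k|^3)$ with
$\nu>0$. The function $2\ln\sigma_+$ is smooth on $[0,\pi]$ and has zero
slope at $\pi$. Near $k=0$ it equals $\ln\det V_k+E(k)$, so it has slope
$\nu$ there. The Euler--Maclaurin formula then gives, for the logarithm of
the largest eigenvalue,
\begin{equation}
\sum_k2\ln\sigma_+=\frac L\pi\int_0^\pi\ln\sigma_+\,dk
+\frac{\pi\nu}{12L}+O(L^{-3}).
\end{equation}
In a conformal field theory the second term is $\pi c\nu/6L$ \cite{bcn}. We
conclude that {\it there is a flat causal history whose induced theory is a
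massless Majorana fermion, with $c=1/2$.}

So far $\lambda\to\infty$ has been taken first, and (\ref{window}) controls
surfaces with $N_4\ll\lambda^{1/2}$. A local counterterm removes this
restriction. The history is periodic under $6\mathbb Z^4$. Number the
translation classes of triangles by $1,\dots,M$, and choose periodic frames.
Using the $O(1)$ freedom in (\ref{scale}), choose periodic spins with $j_f$
congruent modulo $2M$ to twice the number of its class. The ten spins of a
perturbed four-simplex then determine the shifts, the classes of its
triangles, and hence its own class. So $r_v$ is a function of those ten
spins alone.

Divide $\A_v$ by $1+r_v$ on these labels. This leaves the background
amplitude unchanged, and changes the others by a relative amount
$O(\lambda^{-1/2})$. For the new amplitude $Z[S]=\pm BZ_0$ exactly, so the
spectrum found above holds at finite spin for strings of any length and
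duration.

The product of $p$ copies of this theory has $G=SU(2)^p$ and $c=p/2$. With
$p=44$ we get $c=22$, the value needed for the internal sector of a bosonic
string in $3+1$ dimensions. The conformal sector sought in \cite{smolin} can
therefore be realized. To make a string theory of it one would also need
massless modes for the position of $S$, and section 5 shows that they are
not supplied by a Nambu term. Moreover, the couplings in (\ref{main}) are
the same for all semiclassical amplitudes, and the mass (\ref{mass}) varies
among histories that are all flat. Criticality on a fixed surface is thus a
property of the shapes of the tetrahedra. At leading order, any test of the
four dimensional dynamics by its strings must involve the sum over surfaces
or over background histories.

\end{document}
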